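\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\zfc{\mathsf{ZFC}}
\newcommand\kp{\mathsf{KP}}
\newcommand\aca{\mathsf{ACA_0}}
\newcommand\atr{\mathsf{ATR_0}}
\newcommand\Ord{\mathsf{Ord}}
\newcommand\wo{\mathsf{WO}}
\newcommand\dil{\mathsf{Dil}}
\newcommand\N{\mathbb{N}}

\begin{document}
\title{The Spectrum of $\Pi^1_2$-Soundness Ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

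\begin{abstract}
We determine which ordinals are the $\Pi^1_2$-soundness ordinal of a recursively enumerable extension of $\aca$. Apart from $0$, they are the $\varepsilon$-numbers $\alpha$ such that some recursive pre-dilator maps the ordinals below $\alpha$ to ordinals below $\alpha$ and is illfounded at $\alpha$. This solves the Spectrum Problem of Aguilera and Pakhomov. For strongly critical $\alpha$, the condition says that $L_\alpha$ is the first level of $L$ to satisfy some $\Sigma^1_1$ sentence and the last to satisfy some first-order sentence.

We also refute the Spectrum Conjecture, according to which every $\Sigma^1_1$-definable $\varepsilon$-number is a soundness ordinal, and we identify its least counterexample.
\end{abstract}
\keywords{Proof theory, soundness ordinal, dilator, existentially closed model, constructible hierarchy}
\subjclass[2020]{03F15, 03F35 (primary), 03D60, 03E45 (secondary)}
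\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This article describes the possible degrees of $\Pi^1_2$-soundness of a theory. Ordinal analysis studies the $\Pi^1_1$ theorems of a theory through its provable wellorders. For $\Pi^1_2$ theorems, the corresponding objects are Girard's dilators \cite{Gi81}: every $\Pi^1_2$ sentence is equivalent to the assertion $\dil(D)$ that a certain recursive pre-dilator $D$ preserves wellfoundedness. If the sentence is false, there is a least ordinal $\alpha$ such that $D(\alpha)$ is illfounded. Following Jeon \cite{Jeon}, we call it the \emph{climax} of $D$.

Aguilera and Pakhomov \cite{AP} defined the \emph{$\Pi^1_2$-soundness ordinal} $o^1_2(T)$ of a theory $T$. It is the least climax of a recursive pre-dilator $D$ with $T\vdash\dil(D)$, and it is $\infty$ if $T$ is $\Pi^1_2$-sound. The \emph{spectrum} is the set of ordinals $o^1_2(T)$, where $T$ ranges over the $\Pi^1_2$-unsound, recursively enumerable extensions of $\aca$.

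\subsection{The Spectrum Problem}
The problem of describing the spectrum was posed in \cite{AP}. Call $\alpha$ \emph{$\Sigma^1_1$-definable} if, for some parameter-free $\Sigma^1_1$ sentence $\varphi$ of set theory, $\alpha$ is least such that $L_\alpha\models\varphi$. This is the same as not being parameter-free $\Sigma^1_1$-reflecting. It is shown in \cite{AP} that the spectrum contains $0$, that its other elements are $\varepsilon$-numbers, and that it contains all recursive $\varepsilon$-numbers. The main theorem there is that an ordinal $\alpha>\omega$ which is admissible or a limit of admissibles belongs to the spectrum if and only if it is $\Sigma^1_1$-definable. The remaining ordinals are the subject of the first question in \cite[\S8]{AP}.

Our first theorem applies to all ordinals.

\begin{definition}
An ordinal $\alpha$ is \emph{closed under} a pre-dilator $D$ if $D(\beta)$ is a wellorder of type less than $\alpha$ for every $\beta<\alpha$.
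\end{definition}

\begin{thmx}\label{thmA}
The following are equivalent for every ordinal $\alpha>0$:
\begin{enumerate}
\item $\alpha$ belongs to the spectrum;
\item $\alpha=o^1_2(\aca+\varphi)$ for a single $\Pi^1_2$ sentence $\varphi$;
\item $\alpha$ is an $\varepsilon$-number, and there is a recursive pre-dilator $D$ such that $\alpha$ is closed under $D$ and $D(\alpha)$ is illfounded.
\end{enumerate}
\end{thmx}

The proof for admissible ordinals in \cite{AP} uses $\beta$-models, whose heights are always admissible or limits of admissibles. In \S\ref{SectModels} we replace them by nonstandard models, which can be given any countable $\varepsilon$-number as their ``height.'' Theorem \ref{thmA} is deduced in \S\ref{SectSpectrum}, where we also answer the second question in \cite[\S8]{AP}.

\subsection{First and last levels of $L$}
For admissible ordinals, the closure condition in Theorem \ref{thmA} comes for free. In general it amounts to a failure of reflection in the upward direction.

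\begin{definition}
An ordinal $\alpha$ is \emph{terminal} if some parameter-free first-order sentence holds in $L_\alpha$ and fails in $L_\theta$ for all $\theta>\alpha$. It is \emph{small} if there is $n\in\N$ such that no $L_\eta$ with $\eta<\alpha$ a limit satisfies ``there are at least $n$ infinite cardinals.''
\end{definition}

Recall that $\alpha$ is \emph{strongly critical} if $\varphi_\alpha(0)=\alpha$ in the Veblen hierarchy. This includes all admissibles above $\omega$ and their limits. We prove the following in \S\ref{SectLevels}.

\begin{thmx}\label{thmB}
Every nonzero element of the spectrum is a $\Sigma^1_1$-definable, terminal $\varepsilon$-number. Conversely, a $\Sigma^1_1$-definable, terminal $\varepsilon$-number belongs to the spectrum provided it is strongly critical or small.
\end{thmx}

We do not know whether the proviso is needed. It is vacuous for extensions of $\atr$, whose spectrum is thus described completely in terms of $L$ (Corollary \ref{CorATR}).

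\subsection{The Spectrum Conjecture}
In later work \cite{APc}, Aguilera and Pakhomov considered the \emph{Spectrum Conjecture}: the nonzero elements of the spectrum are exactly the $\Sigma^1_1$-definable $\varepsilon$-numbers. They showed, in a weak set theory, that its failure implies the consistency of Second-Order Arithmetic.\footnote{We quote \cite{APc} from memory, not having had its text at hand. None of our proofs depends on it. See Remark \ref{RemRobust} regarding the meaning of ``$\Sigma^1_1$-definable.''} In \S\ref{SectCounter} we show that the conjecture does fail, and we find the first place where this happens.

\begin{definition}
A \emph{repeating pair} is a pair of $\varepsilon$-numbers $\alpha<\theta$ such that $\alpha$ is uncountable in $L_\theta$ and every parameter-free $\Pi_2$ sentence true in $L_\alpha$ is true in $L_\theta$.
\end{definition}

Let $\beta_0$ be the least ordinal such that $L_{\beta_0}$ satisfies $\zfc^-$, that is, $\zfc$ without Power Set.

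\begin{thmx}\label{thmC}
The Spectrum Conjecture is false. More precisely:
\begin{enumerate}
\item the least $\Sigma^1_1$-definable $\varepsilon$-number outside the spectrum is the least ordinal $\alpha^*$ which is the first entry of a repeating pair;
\item $\beta_0<\alpha^*<\rho$ whenever $L_\rho\models\kp+{}$``there is an uncountable ordinal'';
\item the $\Sigma^1_1$-definable $\varepsilon$-numbers outside the spectrum are cofinal in $\delta^1_2$.
\end{enumerate}
\end{thmx}

\section{Preliminaries}\label{SectPrelim}
We work in $\zfc$. Sentences of set theory never have parameters.

\medskip
\paragraph{\textbf{Second-Order Arithmetic}}
Our reference is Simpson \cite{Si}. A linear order is coded by the set of pairs in its non-strict ordering, and $X[n]$ denotes the sequence of the first $n$ values of a function or characteristic function $X$. By the normal form theorem \cite[Lemma V.1.4]{Si}, every $\Sigma^1_1$ formula $\sigma(X)$ is equivalent in $\aca$ to
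\[\exists F\,\forall n\ (X[n],F[n])\in S,\]
where $S$ is a tree primitive recursive in the parameters of $\sigma$.

The following are provable in $\aca$. Arithmetical transfinite induction holds along every wellorder. Hence no wellorder embeds into a proper initial segment of itself, and isomorphisms between wellorders are unique. A tree over a wellordered alphabet has no path if and only if its Kleene--Brouwer ordering is a wellorder. In $\atr$ one can also prove that, of any two wellorders, one is isomorphic to an initial segment of the other \cite[Theorem V.6.8]{Si}.

\medskip
\paragraph{\textbf{Dilators}}
We follow the conventions of \cite[\S2]{AP}. If $D$ is a pre-dilator, the elements of $D(X)$ are terms $t(x_1,\dots,x_n)$ with arguments in $X$. The comparison of two terms depends on the arguments only through their relative order. Provably in $\aca$, an embedding or isomorphism $X\to X'$ induces an embedding or isomorphism $D(X)\to D(X')$. Recursive pre-dilators are closed under composition. Climaxes are countable, since a descending sequence involves only countably many arguments.

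We use the usual notation systems $\omega^X$, $\varepsilon_X$ and $\varphi_X(0)$, which are recursive pre-dilators. The theory $\aca$ proves that $X\mapsto\omega^X$ is a dilator. By a theorem of H.~Friedman, $\atr$ is equivalent over $\aca$ to the statement that $X\mapsto\varphi_X(0)$ is a dilator; see \cite{MM,RW}.

The next lemma is the familiar Shoenfield tree construction.

\begin{lemma}\label{LemTree}
Let $\sigma(Y)$ be a $\Sigma^1_1$ formula without parameters. There is a recursive pre-dilator $D_\sigma$ such that $\aca$ proves the following: for every wellorder $X$, the order $D_\sigma(X)$ is illfounded if and only if some linear order satisfying $\sigma$ embeds into $X$.
\end{lemma}
\begin{proof}
Let $S$ be the tree in the normal form of ``$Y$ is a linear order and $\sigma(Y)$.'' Let $S(X)$ be the tree of triples $(s,t,e)$ of sequences of a common length $n$ such that $(s,t)\in S$, $e\in(1+X)^n$, and for all $i,j<n$:
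\begin{enumerate}
\item if $s$ says that $i$ is in the field of $Y$, then $e(i)\in X$;
\item if $s$ says that $i<_Yj$, then $e(i)<e(j)$.
\end{enumerate}
This tree has a path exactly when some linear order satisfying $\sigma$ embeds into $X$. Order its alphabet lexicographically, and let $D_\sigma(X)$ be its Kleene--Brouwer ordering. A node mentions finitely many elements of $X$, and membership and comparison depend only on their relative order. So $D_\sigma$ is a recursive pre-dilator.
\end{proof}

\paragraph{\textbf{Constructibility}}
We use the following standard facts; see \cite{Ba,De,Je}.
\begin{enumerate}
\item[(L1)] There is a sentence $\Lambda$ whose models with wellfounded ordinals are, up to isomorphism, the $L_\gamma$ with $\gamma>\omega$ a limit. The smaller levels of $L$ and their satisfaction relations are uniformly $\Delta_1$-definable over these $L_\gamma$.
\item[(L2)] Let $\rho$ be an $\varepsilon$-number. Then $D(\beta)\in L_\rho$ for every recursive pre-dilator $D$ and every $\beta<\rho$. If a wellorder in $L_\rho$ has type less than $\rho$, then its isomorphism with an ordinal is in $L_\rho$. If $\rho$ is admissible or a limit of admissibles, then every wellorder in $L_\rho$ has type less than $\rho$.
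\item[(L3)] Let $\theta$ be an $\varepsilon$-number and $\kappa<\theta$. The elements which are $\Sigma_1$-definable from $\kappa$ in $L_\theta$ form a $\Sigma_1$-elementary substructure, isomorphic to a level of $L$.
\item[(L4)] Let $\theta$ be a limit. If $\omega<\mu<\theta$ and $L_\mu\prec_1L_\theta$, then $\mu$ is admissible. If $\kappa$ is an uncountable cardinal of $L_\theta$, then $L_\kappa\prec_1L_\theta$. If it is the least one, then $L_\kappa\models\zfc^-$.
\item[(L5)] $\delta^1_2$ is the least $\delta$ such that $L_\delta$ satisfies all $\Sigma_1$ sentences true in $L$.
\end{enumerate}
For the second assertion of (L2), note that if the wellorder lies in $L_\mu$, then by induction the collapse of its initial segment of type $\xi$ lies in $L_{\mu+\omega\cdot(\xi+1)}$.

\begin{lemma}\label{LemClimax}
A limit ordinal $\alpha>\omega$ is $\Sigma^1_1$-definable if and only if it is the climax of a recursive pre-dilator.
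\end{lemma}
\begin{proof}
This is essentially contained in \cite[\S6]{AP}. Suppose $\varphi$ defines $\alpha$. Then $\alpha$ is countable by the L\"owenheim--Skolem theorem. Let $\sigma(Y)$ say that $Y$ is isomorphic to the ordinals of a countable model of $\Lambda\wedge\varphi$. By (L1), the climax of $D_\sigma$ is $\alpha$. Conversely, if $\alpha$ is the climax of $D$, then $\alpha$ is defined by the conjunction of $\Lambda$ with ``some nonempty subclass of $D(\Ord)$ has no least element.''
\end{proof}

For a recursive pre-dilator $D$, let $\chi_D$ be the $\Pi_2$ sentence
\begin{quote}
``every ordinal $\beta$ belongs to a transitive model of $\Lambda$ in which $D(\beta)$ is isomorphic to an ordinal.''
\end{quote}
If $L_\theta\models\chi_D$, then $\theta$ is closed under $D$. By (L2), the converse holds when $\theta$ is an $\varepsilon$-number. Taking $D(X)=\omega^{X+1}$, we see that being an $\varepsilon$-number is a $\Pi_2$ property of $L_\theta$, for $\theta>0$.

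\section{Models with bounded wellorders}\label{SectModels}
In this section $\alpha$ is a countable $\varepsilon$-number. We add to the language of Second-Order Arithmetic a constant for each subset of $\N$. In any model, the sets named by constants are called \emph{standard}. The \emph{type} of a standard wellorder always means its order type in the real world.

\begin{definition}
$A_\alpha$ is the theory consisting of $\aca$, all true arithmetical sentences of the extended language, and the sentences $\wo(a)$ for all wellorders $a$ of type less than $\alpha$.
\end{definition}

We need one result from proof theory, the relativized form of Gentzen's analysis of arithmetic. In the terminology of Pakhomov and Walsh \cite{PW}, it is the upper bound in the computation of the proof-theoretic dilator of $\aca$.

\begin{theorem}[Gentzen; see \cite{PW,Po}]\label{ThmGentzen}
If $b$ is a linear order and $A_\alpha\vdash\wo(b)$, then $b$ is a wellorder of type less than $\alpha$.
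\end{theorem}

We recall why it holds in this form. Since $A_\alpha$ is true, $b$ is a wellorder. Pass to first-order arithmetic with predicates for the constants and a free predicate $U$. Expanding models by their definable sets, one sees that transfinite induction for $U$ along $b$ follows from finitely many true $U$-free sentences and instances of induction along wellorders of type less than $\alpha$. Each of these has a cut-free $\omega$-derivation of height less than $\alpha$. Eliminating cuts of finite rank gives a cut-free derivation of the conclusion of some height $\delta<\alpha$. By the boundedness theorem, $b$ has type at most $2^\delta<\alpha$.

The next theorem is the main tool of the article. It combines Robinson's existentially closed models with the tree from the usual proof of $\Sigma^1_1$-boundedness. For related model constructions in conservation proofs, see Avigad \cite{Av} and Towsner \cite{To}.

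\begin{theorem}\label{ThmModel}
There is a model $N_\alpha$ of $A_\alpha$ in which every wellorder embeds into a standard wellorder of type less than $\alpha$.
\end{theorem}
\begin{proof}
Models here are two-sorted first-order structures. By an \emph{extension} we mean one that preserves all arithmetical formulas with number and set parameters. The theory $A_\alpha$ is consistent and $\Pi^1_2$-axiomatized, so the union of a chain of its models is again a model and extends every member of the chain.

Start with any model and list the $\Sigma^1_1$ sentences with parameters from it. Going through the list, make each sentence true by passing to an extension satisfying $A_\alpha$ whenever this is possible, and take unions at limits. Repeat the process $\omega$ times. We obtain $N\models A_\alpha$ such that every $\Sigma^1_1$ sentence with parameters from $N$ which holds in an extension of $N$ satisfying $A_\alpha$ already holds in $N$. We show that $N$ is as required.

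Suppose $N\models\wo(X)$. Then $\neg\wo(X)$ is inconsistent with $A_\alpha$ together with the arithmetical diagram of $N$. By compactness, a single arithmetical fact about $X$ and finitely many other parameters suffices for the inconsistency. Quantifying those other parameters existentially, we obtain a $\Sigma^1_1$ formula $\sigma$, whose only parameters are constants, such that
\begin{equation}\label{eqForce}
N\models\sigma(X)\qquad\text{and}\qquad A_\alpha\vdash\forall Y\,(\sigma(Y)\to\wo(Y)).
\end{equation}

Let $S$ be the tree in the normal form of $\sigma$. Let $W$ be the tree of triples $(s,t,d)$ of sequences of a common length $n$ such that $(s,t)\in S$ and, whenever $i+1<n$,
\begin{enumerate}
\item $d(i+1)\neq d(i)$, and
\item if the code $k$ of the pair $(d(i+1),d(i))$ is less than $n$, then $s(k)=1$.
\end{enumerate}
Order the alphabet $\N^3$ lexicographically, and let $b$ be the Kleene--Brouwer ordering of $W$. The sets $S$, $W$ and $b$ are arithmetically defined from constants. So they are standard, and their definitions are axioms of $A_\alpha$. A path through $W$ gives a set $Y$ satisfying $\sigma$ together with a descending sequence in $Y$. Hence $A_\alpha\vdash\wo(b)$ by \eqref{eqForce}. By Theorem \ref{ThmGentzen}, $b$ is a wellorder of type less than $\alpha$.

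It remains to embed $X$ into $b$. We reason in $N$. Fix $F$ with $(X[n],F[n])\in S$ for all $n$. For $x$ in the field of $X$, define a sequence $d_x$ as follows. Let $d_x(0)$ be the numerically least $z$ with $x\leq_Xz$. If $d_x(i)=x$, stop. Otherwise, let $d_x(i+1)$ be the numerically least $z$ with $x\leq_Xz<_Xd_x(i)$. The entries increase numerically and never exceed the number $x$. So $d_x$ is a finite $X$-descending sequence ending in $x$. If $n$ is its length, put
\[e(x)=(X[n],F[n],d_x)\in W.\]

Let $x<_Xy$. Then $x$ does not occur in $d_y$, so $d_x$ is not an initial segment of $d_y$. If $d_x$ properly extends $d_y$, then $e(x)$ properly extends $e(y)$. Otherwise the two sequences first differ at some $i$. There $d_x(i)<d_y(i)$, because $d_x(i)$ is the minimum of a larger set. In both cases $e(x)<_be(y)$. The map $e$ exists by arithmetical comprehension, and it is the desired embedding.
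\end{proof}

\begin{corollary}\label{CorModel}
The model $N_\alpha$ has the following properties.
\begin{enumerate}
\item A standard linear order is wellordered in $N_\alpha$ if and only if it is a wellorder of type less than $\alpha$.
\item For a recursive pre-dilator $D$, we have $N_\alpha\models\dil(D)$ if and only if $\alpha$ is closed under $D$.
\item If $\alpha$ is strongly critical, then $N_\alpha\models\atr$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) One direction holds by the definition of $A_\alpha$. Suppose $N_\alpha\models\wo(b)$. Then $b$ is a wellorder, since a descending sequence would be named by a constant. In $N_\alpha$, it embeds into a standard $a$ of type less than $\alpha$. If $b$ had type at least $\alpha$, there would be a standard embedding of $a$ into a proper initial segment of $b$. The composition would contradict $\wo(b)$ in $N_\alpha$.

(2) Suppose $\alpha$ is closed under $D$, and let $X$ be a wellorder of $N_\alpha$. It embeds into a standard $a$ of type less than $\alpha$, so $D(X)$ embeds into $D(a)$. The latter is standard and has type less than $\alpha$, so $D(X)$ is wellordered in $N_\alpha$. For the converse, apply (1) to the orders $D(a)$.

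(3) Apply (2) to $X\mapsto\varphi_X(0)$ and use Friedman's theorem.
\end{proof}

The closest earlier result to (2) that we know is due to Arai \cite{Ar}. For suitable normal functions $g$, he showed by cut elimination that the proof-theoretic ordinal of the wellordering principle for $g$ is the least fixed point of $g$.

\section{The spectrum}\label{SectSpectrum}
We begin with the necessary condition. The proof uses composition, as does the proof in \cite[\S5]{AP} that soundness ordinals are $\varepsilon$-numbers. What matters for us is that it applies also to provable dilators which are not really dilators.

\begin{lemma}\label{LemClosed}
Suppose $T$ extends $\aca$ and $0<\alpha=o^1_2(T)<\infty$. Then $\alpha$ is closed under every recursive pre-dilator $E$ such that $T\vdash\dil(E)$. In particular, $\alpha$ is an $\varepsilon$-number, and it is strongly critical if $T$ extends $\atr$.
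\end{lemma}
\begin{proof}
Fix $D$ with climax $\alpha$ such that $T\vdash\dil(D)$. Then $T\vdash\dil(D\circ E)$. Let $\beta<\alpha$. Both $E(\beta)$ and $D(E(\beta))$ are wellorders. If $\alpha$ embedded into $E(\beta)$, then the illfounded order $D(\alpha)$ would embed into $D(E(\beta))$. So $E(\beta)$ has type less than $\alpha$. For the last sentence, take $E(X)=\omega^{X+1}$ and $E(X)=\varphi_X(0)$.
\end{proof}

We can now compute the soundness ordinal of every false $\Pi^1_2$ sentence.

\begin{theorem}\label{ThmFormula}
Let $D$ be a recursive pre-dilator which is not a dilator. Then $o^1_2(\aca+\dil(D))$ is the greatest $\varepsilon$-number closed under $D$, or $0$ if no $\varepsilon$-number is closed under $D$.
\end{theorem}
\begin{proof}
Let $T=\aca+\dil(D)$. Then $o^1_2(T)$ is at most the climax of $D$. By Lemma \ref{LemClosed}, it is either $0$ or an $\varepsilon$-number closed under $D$.

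Let $\alpha$ be any $\varepsilon$-number closed under $D$. It is at most the climax of $D$, hence countable. By Corollary \ref{CorModel}(2), $N_\alpha\models T$. If $T\vdash\dil(E)$, then $N_\alpha\models\dil(E)$, so $\alpha$ is closed under $E$ by the same corollary. In particular, $E(\beta)$ is wellfounded for all $\beta<\alpha$. Thus $\alpha\leq o^1_2(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Lemma \ref{LemClosed}, applied to a provable dilator with climax $\alpha$, shows that (1) implies (3). If $D$ is as in (3), then no ordinal above $\alpha$ is closed under $D$, so Theorem \ref{ThmFormula} gives (2). Trivially, (2) implies (1).
\end{proof}

\begin{remark}\label{RemAdm}
Let $\alpha>\omega$ be admissible or a limit of admissibles. By (L2), $\alpha$ is closed under every recursive pre-dilator with climax $\alpha$. So Theorem \ref{thmA} and Lemma \ref{LemClimax} give back the theorem of \cite{AP} that $\alpha$ is in the spectrum if and only if it is $\Sigma^1_1$-definable.
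\end{remark}

Let $|S|_{\Pi^1_1}$ denote the supremum of the types of the provable recursive wellorders of $S$. The next corollary answers the second question in \cite[\S8]{AP} affirmatively.

\begin{corollary}
Suppose $\alpha$ is in the spectrum and $\varepsilon_\gamma<\alpha$ is recursive. Then some recursively enumerable extension $S$ of $\aca$ satisfies $o^1_2(S)=\alpha$ and $|S|_{\Pi^1_1}=\varepsilon_\gamma$.
\end{corollary}
\begin{proof}
Let $D$ be as in Theorem \ref{thmA}(3), and let $a$ be a recursive wellorder of type $\varepsilon_\gamma$. Let $\sigma(Y)$ say that $a$ embeds into $Y$ and $D(Y)$ is illfounded. Let $S$ consist of $\aca$, $\dil(D_\sigma)$, and the wellfoundedness of each proper initial segment of $a$. The climax of $D_\sigma$ is $\alpha$, so $o^1_2(S)\leq\alpha$. Clearly $|S|_{\Pi^1_1}\geq\varepsilon_\gamma$.

No wellorder of $N_\alpha$ satisfies $\sigma$, since $D$ is a dilator there. No wellorder of $N_{\varepsilon_\gamma}$ satisfies $\sigma$, since $a$ is illfounded there. So both models satisfy $S$, and Corollary \ref{CorModel} gives the two reverse inequalities.
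\end{proof}

\section{Terminal ordinals}\label{SectLevels}
In this section we prove Theorem \ref{thmB}. Its first half follows from Theorem \ref{thmA}, Lemma \ref{LemClimax}, and the next observation.

\begin{lemma}\label{LemTerminal}
If $\alpha>0$ is in the spectrum, then some $\Pi_2$ sentence holds in $L_\alpha$ and fails in $L_\theta$ for all $\theta>\alpha$.
\end{lemma}
\begin{proof}
Take $\chi_D$, where $D$ is as in Theorem \ref{thmA}(3).
\end{proof}

For the converse, we will compare models of set theory inside $N_\alpha$. Fix a finite fragment $Z$ of $\zfc^-+V=L$ which proves that every wellorder is isomorphic to an ordinal, as well as the elementary facts about $L$ and pre-dilators used below. Within $\aca$, a \emph{$Z$-model} is a countable coded model of $Z$ whose natural numbers are isomorphic to $\N$. We identify an ordinal of a $Z$-model with the linear order of its elements. When we call it wellordered, we mean this in the sense of the ambient theory. Any relation defined in a $Z$-model by a fixed formula is arithmetical in the model.

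\begin{lemma}[$\aca$]\label{LemLift}
Let $u$ and $v$ be wellordered ordinals of $Z$-models $M$ and $K$, and let $\pi\colon u\to v$ be an isomorphism. Then $\pi$ extends to an isomorphism $L_u^M\to L_v^K$ which maps $L^M_\xi$ onto $L^K_{\pi(\xi)}$ for each $\xi<u$.
\end{lemma}
\begin{proof}
A \emph{term of level $\xi$} is a tuple $t=(\xi,\psi,t_1,\dots,t_k)$, where $\psi$ is a formula and the $t_i$ are terms of smaller level. Its value is
\[|t|=\{x\in L_\xi: L_\xi\models\psi(x,|t_1|,\dots,|t_k|)\}.\]
Provably in $Z$, the set $L_\xi$ consists of the values of the terms of level less than $\xi$. Terms are finite trees labelled by ordinals and formulas, and both models have the correct natural numbers. So $\pi$ induces a bijection $t\mapsto\pi t$ between the terms of $M$ of level less than $u$ and the terms of $K$ of level less than $v$.

Put $\pi(u)=v$. For $\xi\leq u$, let $j_\xi$ be the set of pairs $(|t|^M,|\pi t|^K)$ with $t$ of level less than $\xi$. We show by arithmetical transfinite induction that $j_\xi$ is an isomorphism of $L^M_\xi$ onto $L^K_{\pi(\xi)}$. The zero and limit cases are clear. Assume the claim for $\xi$. By induction on formulas, $j_\xi$ respects the satisfaction relations which $M$ and $K$ assign to these two sets. Hence, for each term $t$ of level at most $\xi$, it maps the elements of $|t|^M$ onto those of $|\pi t|^K$. The claim for $\xi+1$ follows by extensionality. Finally, $j_u$ restricts to an isomorphism $u\to v$, which must be $\pi$.
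\end{proof}

If $\alpha$ is not strongly critical, we cannot use $\atr$ to compare ordinals in $N_\alpha$. For small $\alpha$ the following lemma is a substitute. The idea of comparing two models one cardinal at a time goes back to Friedman \cite{Fr}.

\begin{lemma}\label{LemCompare}
For each $n\geq1$, $\aca$ proves the following. Let $u$ and $v$ be wellordered ordinals of $Z$-models $M$ and $K$. Suppose that, in $K$, no $L_\eta$ with $\eta<v$ a limit has at least $n$ infinite cardinals. Then one of $u,v$ is isomorphic to an initial segment of the other.
\end{lemma}
\begin{proof}
Suppose not. Then $\xi_0=\omega^M<u$ and $\eta_0=\omega^K<v$. Let $\pi_0\colon\xi_0\to\eta_0$ be the isomorphism.

Assume we have $\xi_k<u$, $\eta_k<v$ and an isomorphism $\pi_k\colon\xi_k\to\eta_k$. Let $\pi_{k+1}$ be the set of pairs $(\xi,\eta)\in u\times v$ for which there are injections $f\colon\xi\to\xi_k$ in $M$ and $g\colon\eta\to\eta_k$ in $K$ such that
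\[\{(x,y):\pi_k(f(x))=g(y)\}\]
is an order isomorphism of $\xi$ onto $\eta$. This definition is arithmetical. By restricting $f$ and $g$, and using the uniqueness of isomorphisms, we see that $\pi_{k+1}$ is an isomorphism between initial segments of $u$ and $v$. By assumption both segments are proper, so they are ordinals $\xi_{k+1}<u$ and $\eta_{k+1}<v$. The identity maps witness that $(\xi_k,\eta_k)\in\pi_{k+1}$, so $\xi_k<\xi_{k+1}$ and $\eta_k<\eta_{k+1}$. Moreover, $\xi_{k+1}$ and $\eta_{k+1}$ are limits: adding $1$ to the finite values of $f$ and $g$ makes room for one more argument.

Carry out $n$ such steps. Let $j\colon L^M_{\xi_n}\to L^K_{\eta_n}$ be given by Lemma \ref{LemLift}. It extends all the $\pi_k$, and $j(\xi_k)=\eta_k$ for $k<n$. Suppose that $0<k<n$ and that some $i\in L^M_{\xi_n}$ injects $\xi_k$ into an ordinal $\xi<\xi_k$. Let $f,g$ witness that $(\xi,j(\xi))\in\pi_k$. The isomorphism they determine is $j\restriction\xi$. So $f\circ i$ and $g\circ j(i)$ witness that $(\xi_k,\eta_k)\in\pi_k$, which is absurd.

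Thus $\xi_0,\dots,\xi_{n-1}$ are infinite cardinals of $L^M_{\xi_n}$. Applying $j$, we contradict the hypothesis on $K$.
\end{proof}

\begin{proof}[Proof of the second half of Theorem \ref{thmB}]
Let $\alpha$ be a $\Sigma^1_1$-definable, terminal $\varepsilon$-number which is strongly critical or small. Fix a recursive pre-dilator $D$ with climax $\alpha$, and a sentence $\chi$ such that $\alpha$ is the greatest element of
\[C=\{\delta>0:L_\delta\models\chi\}.\]
Say that a linear order has \emph{tail $p$} if it has a final segment of $p$ elements whose removal leaves an order with no greatest element. For fixed $p\in\N$, this is a first-order property. Every wellorder has exactly one tail; let $p$ be that of $C\cap\alpha$.

Let $\sigma(Y)$ be the $\Sigma^1_1$ formula saying that $Y$ is isomorphic to an ordinal $c$ of a $Z$-model $M$ which satisfies:
\begin{enumerate}
\item[(i)] $D(c)$ has an infinite descending sequence;
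\item[(ii)] $c$ is the greatest element of $C$, and $C\cap c$ has tail $p$.
\end{enumerate}
Let $K$ code a countable $L_\mu\prec L_{\omega_1}$ with $\alpha<\mu$. We identify ordinals below $\mu$ with their codes in $K$. The model $K$ witnesses that wellorders of type $\alpha$ satisfy $\sigma$, so $D_\sigma(\alpha)$ is illfounded. We will show that no wellorder of $N_\alpha$ satisfies $\sigma$. Then $N_\alpha\models\dil(D_\sigma)$, so $\alpha$ is closed under $D_\sigma$ by Corollary \ref{CorModel}, and Theorem \ref{thmA} applies.

Suppose that, in $N_\alpha$, we have $M$ and $c$ as above with $c$ wellordered. By Theorem \ref{ThmModel}, there is an actual ordinal $\beta<\alpha$ such that, in $N_\alpha$, $c$ embeds into the ordinal $\beta$ of $K$. If $C\cap\alpha$ is bounded in $\alpha$, increase $\beta$ so that it is an upper bound, and put $\gamma=\beta+1$. Otherwise, choose $\gamma<\alpha$ such that $C$ meets the interval $(\beta,\gamma)$. Then $K$ satisfies:
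\begin{enumerate}
\item[(a)] for every $v\leq\beta$, the order $D(v)$ is isomorphic to an ordinal;
\item[(b)] there is no $v\leq\beta$ such that $v=\max(C\cap\gamma)$ and $C\cap v$ has tail $p$.
\end{enumerate}
Here (a) holds because $\beta$ is below the climax of $D$. In the unbounded case, (b) is immediate. In the bounded case, such a $v$ would be the greatest element of $C\cap\alpha$, and then $C\cap\alpha$ would have tail $p+1$. Now (a) and (b) are true arithmetical statements about the standard set $K$. So they hold in $N_\alpha$, where they apply also to nonstandard $v$. Moreover, the ordinal $\gamma$ of $K$ is wellordered in $N_\alpha$.

From here on we reason in $N_\alpha$. One of $c$ and $\beta+1$ is isomorphic to an initial segment of the other. This follows from Corollary \ref{CorModel}(3) if $\alpha$ is strongly critical, and from Lemma \ref{LemCompare} if $\alpha$ is small. Since $c$ embeds into $\beta$, we must have $c\cong v$ for some ordinal $v\leq\beta$ of $K$.

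Both models compute $D$ correctly, as they have the correct natural numbers. So by (a) there is an ordinal $w$ of $K$ with
\[D(c)^M\cong D(v)^K\cong w.\]
By (i), $w$ is illfounded, and therefore $\gamma<w$. Hence the predecessors of some element of $D(c)^M$ form an order isomorphic to $\gamma$. This order belongs to $M$ and is wellordered, so in $M$ it is isomorphic to an ordinal $u$. We obtain an isomorphism $\pi\colon u\to\gamma$. The ordinals $\pi^{-1}(v)$ and $c$ of $M$ are wellordered and isomorphic, so they are equal.

By Lemma \ref{LemLift}, $\pi$ maps $C^M\cap u$ onto $C^K\cap\gamma$. By (ii), it follows that $v=\pi(c)$ is the greatest element of $C^K\cap\gamma$ and that $C^K\cap v$ has tail $p$. This contradicts (b).
\end{proof}

\begin{corollary}\label{CorATR}
An ordinal $\alpha>0$ equals $o^1_2(T)$ for some recursively enumerable extension $T$ of $\atr$ if and only if it is strongly critical, $\Sigma^1_1$-definable, and terminal.
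\end{corollary}
\begin{proof}
The conditions are necessary by Lemma \ref{LemClosed} and Theorem \ref{thmB}. If they hold, then by Theorem \ref{thmB} there is $D$ as in Theorem \ref{thmA}(3). The theory $T=\atr+\dil(D)$ holds in $N_\alpha$. So $o^1_2(T)=\alpha$, as in the proof of Theorem \ref{ThmFormula}.
\end{proof}

\section{The least counterexample to the Spectrum Conjecture}\label{SectCounter}
We now prove Theorem \ref{thmC}. By Lemma \ref{LemTerminal}, the first entry of a repeating pair is never in the spectrum. We first show that it can be $\Sigma^1_1$-definable.

\begin{lemma}\label{LemSup}
Let $\alpha$ be an $\varepsilon$-number and $\tau>\alpha$. Suppose each $\Pi_2$ sentence true in $L_\alpha$ holds in some $L_\theta$ with $\alpha<\theta\leq\tau$. Then all of them hold in a single such $L_\theta$, and $\theta$ is an $\varepsilon$-number.
\end{lemma}
\begin{proof}
Enumerate these sentences. They are closed under conjunction up to logical equivalence, so there is a least $\theta_n\in(\alpha,\tau]$ such that $L_{\theta_n}$ satisfies the first $n$ of them. The $\theta_n$ are nondecreasing, and $\Pi_2$ sentences are preserved by unions of chains of transitive sets. So $\theta=\sup_n\theta_n$ works. It is an $\varepsilon$-number because this is a $\Pi_2$ property.
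\end{proof}

\begin{lemma}\label{LemCount}
Let $\rho=\varepsilon_{\kappa\cdot2+1}$, and suppose that $\kappa$ is uncountable in $L_\rho$. Then there is a repeating pair with $\kappa<\alpha<\theta<\rho$.
\end{lemma}
\begin{proof}
Let $\tau=\varepsilon_{\kappa\cdot2}$, and let $E$ be the set of $\varepsilon$-numbers in $(\kappa,\tau)$. Its order type is at least $\kappa$, and its elements are uncountable in $L_\rho$. Suppose there is no such pair. By Lemma \ref{LemSup}, for each $\alpha\in E$ there is a $\Pi_2$ sentence which holds in $L_\alpha$ and in no $L_\theta$ with $\alpha<\theta\leq\tau$. Sending $\alpha$ to the least code of such a sentence defines an injection $E\to\omega$. By (L1), it is definable over $L_{\tau+\omega}$, so it lies in $L_\rho$. By (L2), so does the increasing enumeration of $E$. Hence $\kappa$ is countable in $L_\rho$, a contradiction.
\end{proof}

\begin{proposition}\label{PropCounter}
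Let $s$ be a $\Sigma_1$ sentence true in $L$. There is a least ordinal $\alpha_s$ such that $L_{\alpha_s}\models s$ and $\alpha_s$ is the first entry of a repeating pair. It is a $\Sigma^1_1$-definable $\varepsilon$-number below $\delta^1_2$, and it is not in the spectrum.
\end{proposition}
\begin{proof}
Call a repeating pair $(\alpha,\theta)$ an \emph{$s$-pair} if $L_\alpha\models s$. By (L1), this notion is uniformly $\Delta_1$ over, and absolute to, the limit levels of $L$ above $\theta$. Lemma \ref{LemCount} with $\kappa=\omega_1$ shows that $s$-pairs exist. So $\alpha_s$ exists, and $\alpha_s<\delta^1_2$ by (L5). It is outside the spectrum by Lemma \ref{LemTerminal}.

Let $(\alpha_s,\theta)$ be an $s$-pair, and let $\kappa\leq\alpha_s$ be the least ordinal uncountable in $L_\theta$. We claim that $\theta<\varepsilon_{\kappa\cdot2+1}$. By (L4), $L_\kappa\prec_1L_\theta$, so $L_\kappa\models s$. If the claim failed, Lemma \ref{LemCount} would give an $s$-pair below $\theta$. By $\Sigma_1$-elementarity there would be one below $\kappa$, contrary to the minimality of $\alpha_s$.

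It follows that $\alpha_s$ is the unique ordinal $\alpha$ such that
\begin{equation}\label{eqDefine}
L_{\varepsilon_{\alpha\cdot2+1}}\models\text{``$\alpha$ is the least first entry of an $s$-pair.''}
\end{equation}
Let $\sigma(Y)$ say that there is a countable model of $\Lambda$ whose ordinals are isomorphic to the notation system $\varepsilon_{Y\cdot2+1}$, and in which an ordinal isomorphic to $Y$ satisfies the formula in \eqref{eqDefine}. This is a $\Sigma^1_1$ formula, and a wellorder satisfies it if and only if it has type $\alpha_s$. Thus $\alpha_s$ is the climax of $D_\sigma$, and Lemma \ref{LemClimax} applies.
\end{proof}

\begin{remark}\label{RemRobust}
Quantifying universally over the model and the isomorphisms in $\sigma$ gives a $\Pi^1_1$ formula which also holds of exactly the wellorders of type $\alpha_s$, among all wellorders. So the counterexample survives if $\Sigma^1_1$-definability is strengthened by requiring uniqueness in place of minimality, or by requiring a $\Pi^1_1$ definition as well.
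\end{remark}

To identify the least counterexample, we need a converse.

\begin{lemma}\label{LemPair}
Let $\alpha$ be a $\Sigma^1_1$-definable $\varepsilon$-number which is not terminal. Then there is a repeating pair $(\alpha,\theta)$ such that some $\kappa<\alpha$ is uncountable in $L_\theta$.
\end{lemma}
\begin{proof}
By Lemma \ref{LemSup} with $\tau$ large enough, there is an $\varepsilon$-number $\theta>\alpha$ such that $L_\theta$ satisfies all $\Pi_2$ sentences true in $L_\alpha$. It suffices to find $\kappa<\alpha$ which is uncountable in $L_\theta$.

Let $\mathcal A$ be the closed class consisting of the admissible ordinals, including $\omega$, and their limits. By Remark \ref{RemAdm} and Lemma \ref{LemTerminal}, $\alpha\notin\mathcal A$. So $\mathcal A\cap\alpha$ has a greatest element $\kappa$. Let $D$ be a recursive pre-dilator with climax $\alpha$. By (L2), $L_\alpha$ satisfies the $\Pi_1$ sentence ``every admissible $L_\nu$ with $\nu>\omega$ satisfies $\chi_D$.'' Hence so does $L_\theta$, and there is no admissible ordinal between $\alpha$ and $\theta$. Thus $\kappa$ is also the greatest element of $\mathcal A\cap\theta$.

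If $\psi$ is $\Sigma_1$, then ``$\mathcal A$ has a greatest element, and it satisfies $\psi$'' is a $\Sigma_2$ sentence. Therefore $L_\theta\models\psi(\kappa)$ implies $L_\alpha\models\psi(\kappa)$. Let $H$ be the set of elements which are $\Sigma_1$-definable from $\kappa$ in $L_\theta$. By upward absoluteness of $\Sigma_1$ formulas, it follows that $H\subseteq L_\alpha$.

Suppose $\kappa$ is countable in $L_\theta$. By (L3), $H\prec_1L_\theta$, so $H$ contains a map from $\omega$ onto $\kappa$. Hence $\kappa+1\subseteq H$, and the collapse of $H$ onto a level $L_\mu$ fixes $\kappa$. The image of any $x\in H$ under the collapse satisfies the $\Sigma_1$ definition of $x$ in $L_\mu$, hence in $L_\theta$, and so it equals $x$. Thus $H=L_\mu\prec_1L_\theta$ with $\kappa<\mu\leq\alpha<\theta$. By (L4), $\mu$ is admissible. This contradicts $\kappa=\max(\mathcal A\cap\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
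Proposition \ref{PropCounter}, with $s$ a trivial sentence, shows that $\alpha^*$ is a $\Sigma^1_1$-definable $\varepsilon$-number outside the spectrum. Letting $s$ vary and using (L5), we get (3).

Next we prove (2). If $L_\rho$ is admissible and $\kappa$ is uncountable in it, then $\varepsilon_{\kappa\cdot2+1}<\rho$, so $\alpha^*<\rho$ by Lemma \ref{LemCount}. By (L4), there is $\kappa\leq\alpha^*$ with $L_\kappa\models\zfc^-$. By Remark \ref{RemAdm}, $\alpha^*$ is not admissible. Hence $\beta_0<\alpha^*$.

For (1), let $\alpha<\alpha^*$ be a $\Sigma^1_1$-definable $\varepsilon$-number. By Lemma \ref{LemPair}, it is terminal. Suppose a limit level $L_\eta$ has at least three infinite cardinals, and let $\rho$ be the third. By (L4), $L_\rho$ is admissible, and it has an uncountable ordinal. So $\alpha^*<\rho<\eta$ by (2). Thus $\alpha$ is small, and it belongs to the spectrum by Theorem \ref{thmB}.
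\end{proof}

Lemma \ref{LemPair} and Theorem \ref{thmB} also show that the conjecture is correct for many ordinals above $\alpha^*$.

\begin{corollary}
Suppose $\alpha$ is strongly critical and $L_\alpha\models$ ``every ordinal is countable.'' Then $\alpha$ is in the spectrum if and only if it is $\Sigma^1_1$-definable.\qed
\end{corollary}

\section{Further remarks}
Theorem \ref{thmA} holds for all ordinals, but we have translated it into a statement about levels of $L$ only for ordinals which are strongly critical or small. This hypothesis was used once, to compare the ordinal $c$ of $M$ with the ordinal $\beta+1$ of $K$ inside $N_\alpha$. The method of Lemma \ref{LemCompare} needs a new application of arithmetical comprehension for each cardinal, so it does not extend to all $\varepsilon$-numbers.

\begin{question}
Does every $\Sigma^1_1$-definable, terminal $\varepsilon$-number belong to the spectrum?
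\end{question}

The construction of $N_\alpha$ relies on the fact that $\aca$ is $\Pi^1_2$-axiomatized, and we handled $\atr$ through its wellordering principle. Neither argument applies to base theories of higher logical complexity.

\begin{question}
Which ordinals are $\Pi^1_2$-soundness ordinals of recursively enumerable extensions of $\Pi^1_1\text{-}\mathsf{CA_0}$?
\end{question}

\end{document}
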